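\documentclass[aps,onecolumn,letterpaper]{revtex4-1}
\usepackage{amssymb,amsmath}
\newcommand{\K}{\mathcal K}
\newcommand{\Nx}{\mathcal N}
\newcommand{\av}{\mathbb E}

\begin{document}
\title{Matter-wave harmonics of all orders and an unbounded coherent cascade in driven condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Bose condensate with modulated interactions emits matter waves with energies $j\hbar\omega/2$. Harmonics up to $j=4$ have been observed and explained by secondary collisions in an undepleted condensate. We treat the resonant collision model at large atom number, to all orders and through complete depletion. In the plane, harmonic $j$ sets in as the power $j-2\lfloor(j-1)/3\rfloor$ of the primary population, and no mode geometry allows a lower power. In a closed waveguide or a generic oblique periodic box there is no highest harmonic: the atoms enter a phase-locked cascade whose energy diverges. For the waveguide we prove that the mean harmonic order lies between two constant multiples of $t^{2/3}$, and that the spectrum forms a plateau of about $t^{1/3}$ modes.
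\end{abstract}

\maketitle

Optical harmonic generation has two regimes. Under a weak drive each harmonic grows as a fixed power of the fundamental. Under a strong drive many harmonics form a plateau, and their locked phases produce a train of short pulses \cite{Krausz}.

For matter waves, the nonlinearity can be supplied by an oscillating scattering length, which makes a condensate emit jets of atoms with energy $\hbar\omega/2$ \cite{Clark}. Feng, Hu, Clark and Chin \cite{Feng} found further rings in momentum space, with energies $j\hbar\omega/2$ for $j=2,3,4$, and a correlated pattern $\mathbf\Phi$ of spots on rings 1, 2 and 4. They fitted the ring populations to $N_j\propto N_1^2$ and derived this law for $j=2,4$ with depletion neglected. Later work includes Bogoliubov theory of the primary jets \cite{Wu}, Gross--Pitaevskii simulations \cite{Fu}, the observation of $j=4$ jets in one dimension \cite{Mez}, and few-mode descriptions of saturated patterns \cite{Fujii,Manna}. Kicked interactions give a subdiffusive spreading that has been attributed to incoherent mode coupling \cite{Duval}. Cascades have also been constructed for selected initial data in undriven wave equations \cite{CKSTT,Carles,Biasi,Chen}. To our knowledge, it is not known in what order the higher rings of a driven condensate appear, or whether harmonic generation survives the loss of the condensate.

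In this work we answer both questions within the resonant model of Ref.~\cite{Feng}, the second for a class of periodic geometries. We find the onset exponent of every harmonic. We then prove that the cascade is unbounded, and determine its growth exponent in one dimension. All proofs are in the Materials and Methods.

We consider $N$ atoms of mass $m$ in a volume $V$. They start at zero momentum, and the scattering length is $a_{ac}\sin\omega\tau$. Momenta are measured in units of $k_f=\sqrt{m\omega/\hbar}$, so ring $j$ is $|k|^2=j$. The resonant collisions are described by
\begin{equation}
H=\frac{i\hbar\gamma}{2N}\sum\sigma\,a^\dagger_{k_1}a^\dagger_{k_2}a_{k_3}a_{k_4},
\qquad \gamma=\frac{2\pi\hbar a_{ac}N}{mV}.\label{H}
\end{equation}
The sum runs over ordered quadruples with
\begin{equation}
k_1+k_2=k_3+k_4,\qquad |k_1|^2+|k_2|^2-|k_3|^2-|k_4|^2=2\sigma,\label{res}
\end{equation}
where $\sigma=+1$ for absorption of a drive quantum and $\sigma=-1$ for emission.

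The set $\K$ of available momenta is assumed to be symmetric under $k\to-k$, to contain $0$ and some modes of ring 1, and to have finitely many modes below any energy. We also assume that the number of resonant collisions open to a pair of modes is bounded. The modes of $\mathbf\Phi$ form such a set, and so do the infinite lattices used below. In the scaled time $s=\gamma\tau-\frac12\ln N$, the mean-field equation for $c_k=a_k/\sqrt N$ is
\begin{equation}
\dot c_{k_1}=\sum_{k_2,k_3,k_4}\sigma\,\bar c_{k_2}c_{k_3}c_{k_4}.\label{mf}
\end{equation}

The pure condensate $c=\delta_0$ is an unstable fixed point of Eq.~(\ref{mf}). As in superfluorescence \cite{Haake}, vacuum fluctuations act as a random classical seed. Here a seed $z$ is a set of amplitudes $z_u$ on ring 1 with $z_{-u}=\bar z_u$. We need this familiar picture in the following precise form.

\medskip\noindent\textbf{Lemma.} \emph{There is a continuous map $F(z)=\delta_0+z+O(\|z\|^2)$, analytic near $z=0$, such that $F(e^sz)$ is a normalized solution of Eq.~(\ref{mf}). For every fixed $s$ and any modes $k_1,\dots,k_r$, the occupations obey}
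\begin{equation}
\lim_{N\to\infty}N^{-r}\langle n_{k_1}\cdots n_{k_r}\rangle=\av\prod_{i=1}^r|F_{k_i}(e^sz)|^2.\label{law}
\end{equation}
\emph{The average is over independent circular Gaussians $z_u$, one for each pair $\pm u$, with $\av|z_u|^2=1/4$.}
\medskip

All statements below refer to this limit. The stage of exponential growth corresponds to $s\to-\infty$, and depletion sets in near $s=0$. Our first result describes the growth stage.

\medskip\noindent\textbf{Theorem 1.} \emph{Let}
\begin{equation}
p(j)=j-2\left\lfloor\frac{j-1}{3}\right\rfloor .\label{pj}
\end{equation}
\emph{For every $\K$, only integer harmonics are populated, and $N_j/N=O\big((N_1/N)^{p(j)}\big)$ as $s\to-\infty$. For each $j\ge1$ there is a finite set of modes in the plane such that every planar $\K$ containing it has $N_j/N\sim C_j(N_1/N)^{p(j)}$ with $C_j>0$.}
\medskip

For $j=1,\dots,10$ the exponents are $1,2,3,2,3,4,3,4,5,4$. Rings 2 and 4 are therefore the only quadratic harmonics. Ring 3 is cubic, which offers an explanation of its weakness in Ref.~\cite{Feng}, where it was fitted with the exponent held at 2. Rings 5 and 7 can appear at the same order as ring 3, while ring 6 comes one order later.

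The leading amplitudes in the pattern $\mathbf\Phi$ are $F_{u+u'}=2z_uz_{u'}$ for $u\perp u'$ and $F_{2u}=z_u^2/2$. A product of spot intensities is thus proportional to $|z_u|^{2A}|z_{u'}|^{2B}$ for some integers $A,B$. If $r$ of its factors lie on ring 4, its normalized correlation is $A!\,B!/2^r$. This reproduces the values $g^{(2)}_{12}=2$, $g^{(2)}_{14}=g^{(2)}_{24}=3$ and $g^{(3)}_{124}=12$ calculated in Ref.~\cite{Feng}.

We now follow the system past depletion. Let $\K$ be the lattice spanned by $M$ linearly independent unit vectors $u_1,\dots,u_M$. We require that $1$ and the cosines $u_i\cdot u_l$ $(i<l)$ be linearly independent over the rationals. For $M=2,3$ this is a periodic box with generic angles. The case $M=1$ is a closed waveguide, and it covers any circumference that is a multiple of $2\pi/k_f$. For a shot with seed $z$ we write
\[
t=s+\ln\|z\|,\qquad c_k=F_k(e^sz),\qquad \rho_k=|c_k|^2,\qquad E=\sum_k|k|^2\rho_k,\qquad S=\sum_k|c_k|.
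\]
The quantity $E$ is the mean harmonic order, or the kinetic energy per atom in units of $\hbar\omega/2$.

\medskip\noindent\textbf{Theorem 2.} \emph{There are positive constants $b,C,t_0$, depending only on $M$, such that the following hold for almost every seed.}

\emph{(a) $E$ increases strictly and tends to infinity. The long-time average of each $\rho_k$, including the condensate fraction, is zero. After one spatial translation, all amplitudes $c_{nu_i}$ $(n\in\mathbb Z)$ are positive at all times, and all others vanish. For $t\ge t_0$ we have $E\le Ct^{2/3}$, and the fraction of atoms in harmonics $j$ and above is at most $C\exp(-\sqrt j/t^{1/3})$.}

\emph{(b) For $M=1$ and $t\ge t_0$,}
\begin{equation}
b\,t^{2/3}\le E\le C\,t^{2/3},\qquad b\,t^{1/3}\le S^2\le C\,t^{1/3}.\label{main}
\end{equation}
\emph{At least $b\,t^{1/3}$ modes each hold a fraction $b\,t^{-1/3}$ or more of the atoms. The average of $\max_k\rho_k$ over $[0,t]$ is at most $Ct^{-1/3}$.}

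\emph{(c) For $M=1$ and $s\ge t_0$, the shot-to-shot fluctuation $\sum_k\av|\rho_k-\av\rho_k|$, averaged over $[0,s]$, is at most $Cs^{-1/3}$.}
\medskip

Part (b) establishes a plateau of phase-locked harmonics. In the laboratory frame mode $n$ carries the extra phase $e^{-in^2\omega\tau/2}$, which equals $(-1)^{ln}$ after $l$ drive periods. Once per period the gas therefore refocuses into a train of pulses, with a peak density $S^2\asymp t^{1/3}$ times the mean. Part (c) shows that the large fluctuations of the growth stage die out. This supports the suggestion in Ref.~\cite{Feng} that depletion lowers the measured correlations.

The cascade repeats the collision that creates ring 4: two atoms in mode $n$ move to modes $n\pm1$. The same Hamiltonian is known in real space as dipole-conserving pair hopping \cite{Burchards}. For positive amplitudes it gives
\begin{equation}
\dot\rho_n=2(J_{n+1}-2J_n+J_{n-1}),\qquad J_n=c_{n-1}c_n^2c_{n+1}.\label{pme}
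\end{equation}
If neighboring amplitudes were nearly equal, this would become the porous medium equation $\partial_t\rho=2\partial_n^2\rho^2$. Its point-source solution \cite{Vazquez} is $\rho=[(18t)^{2/3}-n^2]_+/24t$, which suggests the exponent $2/3$. That argument is only heuristic. Any state that occupies every second mode is stationary, so the cascade could stall near such a state. Our proof excludes this with an entropy that penalizes the imbalance of neighboring modes. It establishes the exponent, while the parabolic profile remains a conjecture.

These results concern the model (\ref{H}), which omits the static scattering length and all detuned collisions. In a waveguide one wavelength long the detunings are multiples of $\omega$, so the model is appropriate for $\gamma\ll\omega$. The disk of Ref.~\cite{Feng} is open and has a continuum of modes, and we do not claim a quantitative description of it. We take $N\to\infty$ first and do not determine when the cascade ends at finite $N$. The growth exponent for $M\ge2$ is bounded only from above.

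In conclusion, stimulated collisions can generate every integer harmonic, in an order fixed by Eq.~(\ref{pj}). When the atoms remain confined in the geometries above, the process outlives the condensate and reaches arbitrarily high harmonics with locked phases. A fit of the ring-3 exponent and a search for rings 5 and 7 would test the first prediction. A toroidal trap would test the second.

\bigskip
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\noindent\textbf{Materials and Methods}

\section{Resonant Hamiltonian}

The contact interaction is $(g/2V)\sin(\omega\tau)\sum a^\dagger_{k_1}a^\dagger_{k_2}a_{k_3}a_{k_4}$ with $g=4\pi\hbar^2a_{ac}/m$. In the interaction picture, a term obeying Eq.~(\ref{res}) acquires the factor $e^{i\sigma\omega\tau}$. The average of this factor against $\sin\omega\tau$ is $i\sigma/2$, and all other terms average to zero. This gives Eq.~(\ref{H}), which is the model of Ref.~\cite{Feng} up to phase and counting conventions.

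From now on $\hbar=\gamma=1$, and $C$ denotes constants independent of $N$ and of time. In first quantization $H=N^{-1}\sum_{i<l}U_{il}$, where $U$ has matrix elements $i\sigma$. The bound on the number of collisions makes $U$ a bounded operator. Equation~(\ref{mf}) therefore has a smooth global flow on $\ell^2(\K)$ that conserves the norm.

Let $\Nx=N-n_0$, and let $q$ be the one-atom projector on the excited modes. Suppose that $B$ is a bounded, self-adjoint, exchange-symmetric two-atom operator, and that $\chi=B|00\rangle$ has both atoms excited. Then
\begin{equation}
\pm N^{-1}\sum_{i<l}B_{il}\le C(\Nx+1).\label{form}
\end{equation}
To see this, write $B=QBQ+(|\chi\rangle\langle00|+\mathrm{h.c.})$ with $Q=1-|00\rangle\langle00|\le q_1+q_2$. The first part contributes at most $\|B\|\Nx$. The second contributes $(2N)^{-1}\sum\chi_{kk'}a^\dagger_ka^\dagger_{k'}a_0^2+\mathrm{h.c.}$, which is bounded by $C\|\chi\|(\Nx+1)$.

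\section{Statistics of single shots}

Here we prove the Lemma.

\emph{The map $F$.} With $c=\delta_0+v$, Eq.~(\ref{mf}) reads $\dot v=\mathcal Lv+P(v)$, where $P$ contains the quadratic and cubic terms. By Eq.~(\ref{res}), $(\mathcal Lv)_u=\bar v_{-u}$ on ring 1, and $\mathcal Lv$ vanishes elsewhere. The eigenvalues of $\mathcal L$ are $0,\pm1$, and the seeds form the eigenspace $+1$. Consider
\begin{equation}
v(s)=e^sz+\int_{-\infty}^se^{(s-s')\mathcal L}P(v(s'))\,ds'.\label{duh}
\end{equation}
For sufficiently negative $s_0$ the right side is a contraction in the norm $\sup_{s\le s_0}e^{-s}\|v(s)\|$, on any given ball of radius larger than $\|z\|$.

The iteration preserves the symmetry $\bar c_k=c_{-k}$, so we may replace $\bar c_k$ by $c_{-k}$. The iterates are then polynomials in the variables $e^sz_u$ with real coefficients, and they converge uniformly on a small complex ball. This defines $F$ near zero, and the flow extends it to all seeds.

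Conversely, take a normalized solution with
\begin{equation}
\int_{-\infty}^0e^{-3s/2}(1-|c_0|^2)\,ds<\infty.\label{past}
\end{equation}
Momentum conservation gives $|\dot c_0|\le C(1-|c_0|^2)$. After a global phase rotation we thus have $c_0=1+O(e^{3s/2})$ and $\|v\|^2=O(e^{3s/2})$. The integral in Eq.~(\ref{duh}) converges. Its difference from $v$ solves the linear equation and vanishes at $-\infty$, so it equals $e^sz$ for some seed. Hence $v=O(e^s)$, and uniqueness gives $c=F(e^sz)$.

\emph{Growth of the depletion.} We claim that
\begin{equation}
\langle\Nx+1\rangle\le Ce^{2\tau}.\label{dep}
\end{equation}
Let $\Psi_n$ be the component of the state with $\Nx=n$, and let $\pi_n=\|\Psi_n\|^2$. The only term that raises $\Nx$ by two is $(i/2N)\sum_ua_u^\dagger a_{-u}^\dagger a_0^2$. The terms that raise it by one contain exactly one condensate operator. The Cauchy--Schwarz inequality gives
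\[
|\langle\Psi_{n+2},H\Psi_n\rangle|\le\tfrac12(n+C)\sqrt{\pi_n\pi_{n+2}},\qquad
|\langle\Psi_{n+1},H\Psi_n\rangle|\le C\frac{(n+1)^{3/2}}{\sqrt N}\sqrt{\pi_n\pi_{n+1}}.
\]
We count excitations with a weight, as in Ref.~\cite{Pickl}. Take $f(y)=y(1+\kappa\sqrt{y/N})^{-2}$ with $y=n+1$. It satisfies
\[
0<f'\le1,\qquad |f''|\le\frac{3f'}{2y},\qquad \big(y+\kappa y^{3/2}N^{-1/2}\big)f'=f.
\]
Using $2\sqrt{\pi_n\pi_{n'}}\le\pi_n+\pi_{n'}$, we find
\[
\frac{d}{d\tau}\sum_nf(y)\pi_n\le\sum_nf'(y)\big(2y+C+Cy^{3/2}N^{-1/2}\big)\pi_n,
\]
with $C$ independent of $\kappa$. The choice $\kappa=C/2$ bounds the right side by $2\langle f\rangle+C$. Since $f\ge y/(1+2\kappa)^2$ for $y\le N+1$, Eq.~(\ref{dep}) follows.

\emph{The large-$N$ limit.} The commutator $i[H,\sum_k|k|^2n_k]$ satisfies Eq.~(\ref{form}). By Eq.~(\ref{dep}), the kinetic energy per atom at $s=0$ is then bounded uniformly in $N$. Along a subsequence, all reduced density matrices at $s=0$ therefore converge in trace norm.

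We use two standard results. By the quantum de Finetti theorem \cite{Hudson}, the limits of the $r$-atom density matrices have the form $\int(|c\rangle\langle c|)^{\otimes r}d\mu(c)$, where $\mu$ is a probability measure on unit vectors. For a bounded pair interaction, this convergence propagates to every fixed positive or negative $s$, with $c$ replaced by its mean-field evolution $c(s)$ \cite{Spohn,Ammari}.

Equation~(\ref{dep}) now gives $\int(1-|c_0(s)|^2)d\mu\le Ce^{2s}$. Hence Eq.~(\ref{past}) holds almost surely, and $c(s)=F(e^sz)$ up to a phase, with a random seed $z$.

\emph{The distribution of the seed.} Fix a seed $\xi$. Put $A=|\xi\rangle\langle0|+|0\rangle\langle\xi|$ and $W=\sum_iA_i$. We have $U|00\rangle=i\sum_u|u,-u\rangle$, and $U|\xi,0\rangle$ has both atoms excited. It follows that $B=i[U,A_1+A_2]-A_1-A_2$ satisfies the hypothesis of Eq.~(\ref{form}). Thus $i[H,W]=W+R$ with $\pm R\le C(\Nx+1)$.

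Set $\epsilon=e^{-\tau}/\sqrt N$. The term $W$ cancels against the derivative of $\epsilon$, leaving
\[
\frac{d}{d\tau}\langle e^{i\epsilon W}\rangle=i\epsilon\int_0^1\langle e^{i\theta\epsilon W}R\,e^{i(1-\theta)\epsilon W}\rangle\,d\theta.
\]
For $|\theta|\le1$ we have $e^{-i\theta\epsilon A}qe^{i\theta\epsilon A}\le2q+C\epsilon^2$, so these rotations send $\Nx$ to at most $2\Nx+C$. By Eq.~(\ref{dep}) the derivative is $O(e^\tau/\sqrt N)$, and its integral up to the scaled time $s$ is $O(e^s)$.

At $\tau=0$ the expectation is $\cos^N(\|\xi\|/\sqrt N)$, which tends to $e^{-\|\xi\|^2/2}$. At the scaled time $s$ we have $\epsilon W=e^{-s}W/N$. Therefore
\[
\int\exp\big(ie^{-s}\langle c(s),Ac(s)\rangle\big)\,d\mu=e^{-\|\xi\|^2/2}+O(e^s).
\]
Letting $s\to-\infty$ gives $\av\,e^{2i\langle\xi,z\rangle}=e^{-\|\xi\|^2/2}$, which is the stated Gaussian law. The limit does not depend on the subsequence, and Eq.~(\ref{law}) follows.

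\section{Onset of the harmonics}

We prove Theorem 1 by counting collisions, in the spirit of the analysis of the undriven equation in Ref.~\cite{Carles}. Let $F^{(p)}$ be the part of $F$ of degree $p$, so that $F^{(0)}=\delta_0$ and $F^{(1)}=z$. For $p\ge2$, Eq.~(\ref{mf}) gives
\begin{equation}
(p-\delta_{|k|,1})F_k^{(p)}=\sum\sigma\,F^{(p_1)}_{q_1}F^{(p_2)}_{q_2}F^{(p_3)}_{q_3}.\label{rec}
\end{equation}
Here $\sum q_i=k$, $\sum p_i=p$, and every $p_i<p$. With $j=|k|^2$ and $j_i=|q_i|^2$, resonance requires $j=j_1+j_2-j_3+2\sigma$.

Iterating Eq.~(\ref{rec}) expresses $F^{(p)}_k$ as a sum over trees. Each tree has $p$ leaves on ring 1 whose momenta add up to $k$. It contributes the product of their seeds, times a positive number, times the product of its signs $\sigma$.

\emph{Lower bound on the order.} Define the deficit $d=3p-2-j$. A leaf has $d=0$, and a condensate leg $(p_i=0)$ has $d=-2$. At each vertex,
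\[
d=d_1+d_2+(2-2\sigma)+(3p_3+j_3).
\]
At most one leg is a condensate leg, and $3p_3+j_3\ge4$ whenever $p_3\ge1$. We call the excess of $d$ over the deficits of the excited legs among $q_1,q_2$ the cost of the vertex. The three kinds of vertex have the following costs.
\begin{center}
\begin{tabular}{llcc}
vertex & condensate leg & $\sigma=+1$ & $\sigma=-1$\\ \hline
sum & $q_3$ & $0$ & $4$\\
difference & $q_1$ or $q_2$ & $\ge2$ & $\ge6$\\
triple & none & $\ge4$ & $\ge8$
\end{tabular}
\end{center}
By induction, $d$ is an even nonnegative integer. Thus $j$ is an integer with $j\equiv p\pmod2$ and $j\le3p-2$. The least such $p$ is $p(j)$.

It follows that $|F_k(z)|\le C\|z\|^{p(j)}$ for all $z$. By dominated convergence,
\[
e^{-2p(j)s}N_j/N\longrightarrow\sum_{|k|^2=j}\av|F_k^{(p(j))}|^2\qquad(s\to-\infty).
\]
For $j=1$ the limit is positive. This proves the first assertion.

\emph{The order is attained.} Start from a leaf $(j=1)$, a difference vertex with two perpendicular leaves $(j=2)$, or a triple vertex with three leaves whose sum has length $\sqrt3$ $(j=3)$. For any $|k|\ge1$ in the plane there is a unit vector $u$ with $k\cdot u=1$. Attaching it by a sum vertex raises $j$ by three and $p$ by one. This gives a positive tree of order $p(j)$ for every $j$. It remains to exclude cancellation by negative trees with the same leaves.

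In a tree with $d\le4$, every vertex has $p_3\le1$. Indeed, a triple vertex with $p_3\ge2$ costs at least 6. A difference vertex needs $q_3\ne0$ to be resonant, so with $p_3\ge2$ it costs more than 4. Hence $d$ is the sum of the costs of all vertices.

For $j\equiv1,2\pmod3$ the deficit at order $p(j)$ is 0 or 2, and no vertex can have $\sigma=-1$. For $j\equiv0\pmod3$ it is 4, and a negative tree consists only of sum vertices.

At a sum vertex $q_1\cdot q_2=\pm1$, so both momenta are nonzero. In the plane, a nonzero sum $q_1+q_2$ and the integers $j_1,j_2\le3p$ determine $q_1$ up to two choices. For a given $k$, only finitely many collections of leaves can therefore belong to a negative tree. In our positive tree, however, the first three leaves vary in a continuous family while their sum and all later leaves stay fixed. We choose a member outside the finite exceptional list.

The corresponding monomial has a positive coefficient in $F_k^{(p(j))}$, for every planar $\K$ that contains the momenta of this tree. Hence $C_j>0$.

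\section{Cascade along the jet axes}

Here we prove Theorem 2(a).

\emph{Reduction to chains.} In Eq.~(\ref{res}) we have $\sigma=\alpha\cdot\beta$, where $\alpha=k_1-k_3$ and $\beta=k_1-k_4$. Let $\alpha_i,\beta_i$ be their integer coordinates. Rational independence gives $\alpha_i\beta_l+\alpha_l\beta_i=0$ for $i\ne l$, and $\sum\alpha_i\beta_i=\pm1$. Then $(\sum\eta_i\alpha_i)(\sum\eta_i\beta_i)=\pm1$ for all signs $\eta_i$, which forces $\alpha,\beta\in\{\pm u_i\}$ for a single $i$. Thus ring 1 is $\{\pm u_i\}$, and the only collisions are $(k,k)\leftrightarrow(k+u_i,k-u_i)$.

An empty mode $k$ can be fed only if $k-u$ and $k-2u$ are both occupied for some $u$ on ring 1. Hence $F$ is supported on the $M$ axes. In a longer waveguide, momentum conservation confines $F$ to the multiples of $u_1$, so the solution is the same as for $M=1$.

Almost surely all $z_{u_i}$ are nonzero, and a translation makes them positive. The amplitudes $c_n^i=c_{nu_i}$ are then real and even in $n$. Define
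\begin{equation}
X_n[c]=c_{n-1}^2c_{n-2}+c_{n+1}^2c_{n+2}-2c_{n-1}c_nc_{n+1}.\label{chain}
\end{equation}
The equations of motion are $\dot c^i_n=X_n[c^i]$ for $n\ne0$, and $\dot c_0=\sum_iX_0[c^i]$. Below we omit the axis index.

At early times, the bound $n^2\le3p-2$ shows that $c_n$ decays faster than any exponential in $|n|$. Since $|X_n|\le|c_{n-1}|+|c_{n+1}|+2|c_n|$, each norm $\sum e^{\theta|n|}|c_n|$ stays finite. At $t=0$ it is bounded uniformly in the seed. This justifies the summations in this section.

\emph{Positivity.} Regard Eq.~(\ref{chain}) as linear in $c_{n-2},c_n,c_{n+2}$. Its off-diagonal coefficients $c_{n\mp1}^2$ are nonnegative. At early times $c_0$ and $c_{\pm1}$ are positive, and all coefficients for $|n|\ge2$ are $O(e^{2t})$. The sum $Z$ of the negative parts then obeys $\dot Z\le Ce^{2t}Z$ with $Z(-\infty)=0$, so $Z=0$. Later $\dot Z\le CZ$, so $Z$ stays zero. Strict positivity follows by induction on $n$, from $\dot c_n\ge-2Mc_n$ and
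\begin{equation}
\dot c_{n+1}\ge c_n^2c_{n-1}-2c_{n+1}\qquad(n\ge1).\label{feed}
\end{equation}

\emph{Monotone quantities.} Put $d_n=c_{n+1}-c_{n-1}$. Then $X_n=c_{n+1}^2d_{n+1}-c_{n-1}^2d_{n-1}+c_nd_n^2$. Summing by parts against a sequence $Y_n$ gives
\begin{equation}
\sum_nY_nX_n=\sum_nc_nd_n^2Y_n-\sum_nc_n^2d_n(Y_{n+1}-Y_{n-1}).\label{parts}
\end{equation}
Also $c_nX_n=J_{n+1}-2J_n+J_{n-1}$. With sums over all axes, we obtain
\begin{equation}
\dot S=\sum c_nd_n^2\ge0,\qquad \dot E=4\sum J_n>0.\label{mono}
\end{equation}

\emph{Complete depletion.} We use a logarithmic estimate of Moser's type \cite{Moser}. Let $\varphi_n\ge0$ have finite support. The arithmetic--geometric mean inequality gives
\[
\sum_n\varphi_n^2\frac{X_n}{c_n}\ge2\sum_n\big(c_n^2\varphi_{n-1}\varphi_{n+1}-\varphi_n^2c_{n-1}c_{n+1}\big)
=\sum_n\varphi_n^2d_n^2-\sum_nc_n^2(\varphi_{n+1}-\varphi_{n-1})^2.
\]
Take $\varphi_n=(1-|n|/L)_+$ on every axis. The sum of the left sides is the time derivative of $\sum_k\varphi_k^2\ln c_k$, which is a nonpositive quantity. The upper long-time average of $\sum\varphi_n^2d_n^2$ is therefore at most $4M/L^2$.

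Letting $L\to\infty$, we see that each $d_n^2$ has zero long-time average. The same then holds for $(c_n-c_{n+2l})^2$ for each $l$. Since $\sum_lc_{n+2l}^2\le1$, it holds for $c_n^2$. If $E$ were bounded, a fixed finite set of modes would always hold half the atoms, which is a contradiction. Hence $E\to\infty$.

\emph{Upper bounds.} Let $A_n=c_nc_{n+1}$, and let $A$ be its maximum over all axes. Then $J_n=A_{n-1}A_n$ and $A_n-A_{n-1}=c_nd_n$. By Cauchy--Schwarz and Eq.~(\ref{mono}),
\[
\dot E\le4MA,\qquad 2A\le\sum c_n|d_n|\le(S\dot S)^{1/2},\qquad\int_0^tA\,dt'\le t^{1/2}S(t).
\]
Cauchy--Schwarz with the weight $1+E+n^2$ gives Carlson's inequality,
\begin{equation}
S\le C(1+E)^{1/4}.\label{carl}
\end{equation}
Thus $E\le C+Ct^{1/2}(1+E)^{1/4}$. For $t\ge1$ this yields
\begin{equation}
E\le Ct^{2/3},\qquad S\le Ct^{1/6},\qquad\int_0^tA\,dt'\le Ct^{2/3}.\label{up}
\end{equation}
For $0<\theta\le1$, let $\Gamma=\sum_k\rho_k\cosh(\theta|k|)$. It obeys
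\[
\dot\Gamma=4(\cosh\theta-1)\sum J_n\cosh(\theta n)\le C\theta^2A\,\Gamma.
\]
Integrating up to $t$ with $\theta=t^{-1/3}$ gives $\Gamma\le C$. This is the tail bound in part (a).

\section{Lower bound on the cascade}

We now take $M=1$ and measure the imbalance of neighboring modes by
\[
G=\sum_n(c_{n+1}-c_n)\ln\frac{c_{n+1}}{c_n}\ge0.
\]
We first consider positive solutions of $\dot c_n=X_n$ on a finite periodic chain. We show that there is an absolute constant $K$ such that
\begin{equation}
\frac{d}{dt}(KS-G)\ge\frac16\sum_n(c_{n-1}+c_{n+1})\,d_n^2.\label{key}
\end{equation}
Unlike $\dot S$, the right side does not vanish when every second mode is empty.

\emph{The derivative of $G$.} Let $h(r)=r-1+\ln r$. Then $-\dot G=\sum Y_nX_n$ with $Y_n=h(c_{n+1}/c_n)+h(c_{n-1}/c_n)$. At site $n$ write $(w,x,y,v)=(c_{n-1},c_n,c_{n+1},c_{n+2})$, and put
\[
R=\frac{x^2}{wy},\qquad D_n=x\,d_n^2,\qquad I_n=(w+y+2xR)\,d_n^2.
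\]
In Eq.~(\ref{parts}) we split
\[
Y_{n+1}-Y_{n-1}=2[h(x/y)-h(x/w)]+[h(v/y)-h(x/y)]+[h(x/w)-h(c_{n-2}/w)].
\]
This gives $-\dot G=\sum_n(T_n-B_n^+-B_n^-)$, where
\begin{align}
T_n&=I_n-(2+\ln R)D_n+2x^2(y-w)\ln(y/w),\\
B_n^+&=\frac{x^2(y-w)(v-x)}{y}+x^2(y-w)\ln\frac vx,\label{cross}
\end{align}
and $B_n^-$ is the mirror image of $B_n^+$ about site $n$.

Fix $\varepsilon=1/30$. The last term of $T_n$ is nonnegative. Since $\ln R\le2\varepsilon R+C$ and $2RD_n\le I_n$,
\begin{equation}
T_n\ge(1-\varepsilon)I_n-CD_n.\label{T}
\end{equation}

\emph{The first term of Eq.~(\ref{cross}).} Put $\alpha=(y-w)/y<1$ and $\beta=(v-x)/x>-1$. The term equals $x^3\alpha\beta$. We claim that
\[
\tfrac32\alpha\beta\le\frac{2\alpha^2}{2-\alpha}+\beta^2.
\]
For $\alpha\ge-4/3$ this follows from $2/(2-\alpha)\ge9/16$. For $\alpha<-4/3$, the right side minus the left side increases with $\beta$ on $\beta\ge-1$. At $\beta=-1$ it equals $(\alpha+2)^2/[2(2-\alpha)]\ge0$. This proves the claim, so
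\[
\frac{x^2(y-w)(v-x)}{y}\le\frac23\left[\frac{2x^3d_n^2}{y(w+y)}+x\,d_{n+1}^2\right].
\]
Now add the mirror image and sum over $n$. The first terms in the brackets combine to $2xR\,d_n^2$. The second terms combine, after a shift of index, to $(w+y)d_n^2$. The total is $\frac23\sum I_n$.

\emph{The second term of Eq.~(\ref{cross}).} Write $\ln_+=\max(\ln,0)$. For all $r>0$ we have $|\ln r|\le|r-1|(1+\ln_+r^{-1})$. The term is therefore at most
\[
x\,|d_n|\,|d_{n+1}|\,\big(1+\ln_+(x/v)\big).
\]
Put $\lambda=R+w/x\ge2\sqrt{x/y}$ and $\nu=y^3/(x^2v)$. Then
\[
x/v\le\nu\lambda^6,\qquad\lambda D_n\le I_n,\qquad(1+\nu)\,x\,d_{n+1}^2\le I_{n+1}.
\]
The first relation gives $1+\ln_+(x/v)\le(1+\ln_+\nu)(1+6\ln_+\lambda)$. Young's inequality then bounds the term by
\[
\frac\varepsilon2(1+\ln_+\nu)^2\,x\,d_{n+1}^2+\frac1{2\varepsilon}(1+6\ln_+\lambda)^2D_n
\le\varepsilon I_{n+1}+\varepsilon I_n+CD_n.
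\]
Here we used $(1+\ln_+\nu)^2\le2(1+\nu)$ and $(1+6\ln_+\lambda)^2\le2\varepsilon^2\lambda+C$.

Combining these estimates and their mirror images with Eq.~(\ref{T}), we get
\[
-\dot G\ge\left(1-\tfrac23-5\varepsilon\right)\sum I_n-K\sum D_n=\frac16\sum I_n-K\dot S.
\]
This proves Eq.~(\ref{key}).

\emph{The infinite chain.} We first check that $G(0)$ is finite. Let $m_n>0$ be the minimum of $c_l(t)$ over $|l|\le n$ and $-2^{-n}\le t\le0$. Integrating Eq.~(\ref{feed}) gives $m_{n+1}\ge2^{-n-3}m_n^3$ for $n\ge1$. Hence $|\ln c_n(0)|\le C\,3^{|n|}$. Since $c_n(0)$ decays faster than any exponential, $G(0)<\infty$.

Next, close the sites $|n|\le L$ into a periodic chain with initial data $c_n(0)$. Its solution stays positive and has $\sum c_n^2\le1$. Its initial $G$ is at most $G(0)$, because $c_L=c_{-L}$.

The restriction of the true solution solves the periodic equation up to a boundary error that tends to zero in $\ell^1$ as $L\to\infty$. The map $X$ is Lipschitz in $\ell^1$ on the set $|c_n|\le1$. By Gronwall's inequality the periodic solutions converge to the true one in $\ell^1$, uniformly on $[0,t]$. We integrate Eq.~(\ref{key}), drop the nonnegative final value of $G$, and apply Fatou's lemma. The result is
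\begin{equation}
KS(t)+G(0)\ge\frac16\int_0^t\sum_n(c_{n-1}+c_{n+1})\,d_n^2\,dt'.\label{int}
\end{equation}

\emph{The growth law.} We finish with an argument of Nash's type \cite{Nash}. Let $c_*=\max_nc_n$. The variation of $c_n^{5/2}$ along the even or the odd modes is at least $2c_*^{5/2}$. Each step obeys
\[
|y^{5/2}-w^{5/2}|\le\tfrac52\,(w^2+y^2)^{1/2}(w+y)^{1/2}|d_n|.
\]
Cauchy--Schwarz and $\sum c_n^2=1$ give $\sum(c_{n-1}+c_{n+1})d_n^2\ge\frac8{25}c_*^5$. Moreover $c_*S\ge1$, and $S$ is nondecreasing. Equation~(\ref{int}) becomes
\begin{equation}
KS(t)+G(0)\ge\frac4{75}\int_0^tc_*^5\,dt'\ge\frac{4t}{75\,S(t)^5}.\label{nash}
\end{equation}
Since $S\ge1$, this gives $S\ge b\,t^{1/6}$. Equation~(\ref{carl}) then gives $E\ge b\,t^{2/3}$ for large $t$, after decreasing $b$. Together with Eq.~(\ref{up}), this proves Eq.~(\ref{main}).

\emph{The plateau.} Equations~(\ref{up}) and (\ref{nash}) give $\int_0^tc_*^5\,dt'\le Ct^{1/6}$. By H\"older's inequality, the time average of $c_*^2$ is at most $Ct^{-1/3}$.

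Now put $L=t^{1/3}$. By Cauchy--Schwarz, the modes with $|n|>\Lambda L$ contribute at most $C(L/\Lambda)^{1/2}$ to $S$. The modes with $|n|\le\Lambda L$ and $c_n<\delta L^{-1/2}$ contribute at most $3\Lambda\delta L^{1/2}$. Choose $\Lambda$ large and then $\delta$ small, so that these two contributions total less than $S/2$. Each remaining mode has $\rho_n\ge\delta^2/L$. By Cauchy--Schwarz there are at least $S^2/4$ of them. This completes part (b).

\emph{Decay of the fluctuations.} For $M=1$ all shots follow one curve $\rho(t)$, and differ only by the delay $\ell=\ln\|z\|$. Equations~(\ref{pme}) and (\ref{mono}) give $\sum|\dot\rho_n|\le8\sum J_n=2\dot E$. For two shots with delays $\ell\ge\ell'$,
\[
\int_0^s\sum_n|\rho_n(s'+\ell)-\rho_n(s'+\ell')|\,ds'
\le2\int_0^s[E(s'+\ell)-E(s'+\ell')]\,ds'\le2(\ell-\ell')E(s+\ell).
\]
The delay has finite moments of all orders. By Eq.~(\ref{up}), the average of the right side over two independent shots is at most $Cs^{2/3}$. Jensen's inequality and division by $s$ give part (c).

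\begin{thebibliography}{99}
\bibitem{Krausz} F. Krausz and M. Ivanov, Rev. Mod. Phys. \textbf{81}, 163 (2009).
\bibitem{Clark} L. W. Clark, A. Gaj, L. Feng, and C. Chin, Nature \textbf{551}, 356 (2017).
\bibitem{Feng} L. Feng, J. Hu, L. W. Clark, and C. Chin, arXiv:1803.01786; Science \textbf{363}, 521 (2019).
\bibitem{Wu} Z. Wu and H. Zhai, arXiv:1804.08251.
\bibitem{Fu} H. Fu \emph{et al.}, Phys. Rev. Lett. \textbf{121}, 243001 (2018).
\bibitem{Mez} T. Me\v{z}nar\v{s}i\v{c} \emph{et al.}, arXiv:1905.10286.
\bibitem{Fujii} K. Fujii \emph{et al.}, arXiv:2309.03829.
\bibitem{Manna} P. Manna, S. I. Mistakidis, P. G. Kevrekidis, K. Staliunas, and P. K. Mishra, arXiv:2612.34926.
\bibitem{Duval} C. Duval, D. Delande, and N. Cherroret, arXiv:2112.10860.
\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, arXiv:0808.1742.
\bibitem{Carles} R. Carles and E. Faou, arXiv:1010.5173.
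\bibitem{Biasi} A. Biasi and P. G\'erard, arXiv:2412.03663.
\bibitem{Chen} X. Chen, arXiv:2611.24906.
\bibitem{Haake} F. Haake, H. King, G. Schr\"oder, J. Haus, and R. Glauber, Phys. Rev. A \textbf{20}, 2047 (1979).
\bibitem{Burchards} A. G. Burchards, J. Feldmeier, A. Schuckert, and M. Knap, arXiv:2201.08852.
\bibitem{Vazquez} J. L. V\'azquez, \emph{The Porous Medium Equation} (Oxford University Press, 2007).
\bibitem{Pickl} P. Pickl, Lett. Math. Phys. \textbf{97}, 151 (2011).
\bibitem{Hudson} R. L. Hudson and G. R. Moody, Z. Wahrsch. Verw. Gebiete \textbf{33}, 343 (1976).
\bibitem{Spohn} H. Spohn, Rev. Mod. Phys. \textbf{52}, 569 (1980).
\bibitem{Ammari} Z. Ammari and F. Nier, J. Math. Pures Appl. \textbf{95}, 585 (2011).
\bibitem{Moser} J. Moser, Comm. Pure Appl. Math. \textbf{17}, 101 (1964).
\bibitem{Nash} J. Nash, Am. J. Math. \textbf{80}, 931 (1958).
\end{thebibliography}
\end{document}
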